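\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\d{\partial}
\def\eps{\varepsilon}
\def\E{\mathcal E}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\ob{\bar\omega}
\newcommand{\ii}{\mathrm{i}\mkern1mu}
\DeclareMathOperator{\dist}{dist}

\title[Slow passage through a fold]{Slow Passage Through a Fold in Hamiltonian PDEs\\ and the Lifetime of Damped Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlinear Schr\"odinger equations with competing powers and a damping of size $\eps$, including the standard model for quantum droplets. Ground states exist only above a minimal mass, so the damping drives a stable soliton towards a fold of the family. We prove that the solution follows the family up to the fold, and we determine when it leaves. At a nondegenerate fold, for data within $o(\eps^{3/5})$ of a ground state, the rescaled frequency converges to the tritronqu\'ee solution of the first Painlev\'e equation. Its first real pole fixes a delay of order $\eps^{-1/5}$ with respect to the quasi-static prediction. Folds of any finite order are treated as well.

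The proof takes place in the energy space of an abstract Hamiltonian system, with no symmetry of the data and no dispersive estimates. It also gives a two-term expansion of the blow-up time for the slowly loaded wave equation $\d_{tt}w-\Delta w=\eps te^w$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the damped nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
\begin{cases}
\ii\d_t\psi+\Delta\psi+|\psi|^{q-1}\psi-|\psi|^{p-1}\psi+\ii\eps g(|\psi|^2)\psi=0,\\
\psi(0)=\psi_0\in H^1(\R^N),
\end{cases}
\end{equation}
where $\eps>0$ is small and $g\not\equiv0$ is a polynomial of degree at most two with nonnegative coefficients. We consider the cases
\[
\text{(a)}\ \ N=3,\ q=3,\ p\in\{4,5\};\qquad
\text{(b)}\ \ N=1,\ q=2k+1,\ p=4k+1,\ k\ge3\text{ an integer}.
\]
Case (a) contains the cubic-quintic equation and, for $p=4$, Petrov's model of a self-bound quantum droplet \cite{Pe}. The terms of $g$ represent one-, two- and three-body losses. In experiments, a droplet loses atoms until it reaches a critical number, and then ceases to be bound \cite{Ca,Se}.

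For $\eps=0$, the mass and the energy
\[
M(\psi)=\frac12\int|\psi|^2,\qquad
E(\psi)=\int\frac{|\nabla\psi|^2}{2}-\frac{|\psi|^{q+1}}{q+1}+\frac{|\psi|^{p+1}}{p+1}
\]
are conserved. For $\omega$ in an interval $(0,\omega_{\max})$ there is a standing wave $e^{\ii\omega t}Q_\omega$, with $Q_\omega$ positive and radial. We write $\O_\omega$ for the orbit of the ground state $Q_\omega$ under phase shifts and translations, and $\F=\bigcup_\omega\O_\omega$. The function $m(\omega)=M(Q_\omega)$ is analytic and tends to $+\infty$ at both ends of the interval. It therefore has a local minimum $\omega_*$, which we call a \emph{fold}, and
\begin{equation}\label{eq:fold}
m(\omega)=m_*+a(\omega-\omega_*)^n+O(|\omega-\omega_*|^{n+1}),\qquad a>0,\quad n\ge2\text{ even}.
\end{equation}
Ground states with $m'>0$ are orbitally stable and those with $m'<0$ are unstable \cite{GSS}.

Fix $\omega_0>\omega_*$ such that $m'>0$ on $(\omega_*,\omega_0]$, and let $\psi_0$ be close to $\O_{\omega_0}$. For $\eps>0$ the mass decreases. While it exceeds $m_*$, we define a frequency $\ob(t)$ on this stable branch by $m(\ob(t))=M(\psi(t))$. If $\psi(t)$ were exactly a ground state, we would have
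\[
m'(\ob)\frac{d\ob}{dt}=-\eps d_{\ob},\qquad d_\omega=\int g(Q_\omega^2)Q_\omega^2,
\]
and the fold would be reached at time
\begin{equation}\label{eq:tstar}
t_*=\frac1\eps\int_{\omega_*}^{\ob(0)}\frac{m'(\omega)}{d_\omega}\,d\omega.
\end{equation}
This approximation becomes singular at $t_*$, and beyond $t_*$ there is no nearby ground state to follow. Our aim is to find out how long the soliton really survives.

For ordinary differential equations, the corresponding question goes back to Haberman \cite{Ha}. He found that the slow passage of a conservative system through a fold is governed by the first Painlev\'e equation; see also \cite{DH,KG}. The same law has been derived by formal expansions for continuous media, for instance for the onset of stellar collapse \cite{PLCD} and for the snap-through of elastic arches \cite{LGV}. To our knowledge, it has not been proved for a Hamiltonian partial differential equation. One has to control infinitely many undamped modes for a time of order $\eps^{-1}$, along a branch whose stability is lost at the end.

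Our strategy has two parts. Before the fold, we compare the energy of $\psi$ with that of the ground state of equal mass, and we add a first-order correction which absorbs the forcing due to the damping. This device was used by Derks and van Groesen \cite{DG} and by Antonelli and Shakarov \cite{AS} for damped cnoidal waves. In \cite{AS} the energy is uniformly coercive. Here its coercivity degenerates and the correction diverges, which produces a Gronwall coefficient that is not integrable up to the fold. The main observation is that the only such term has a favorable sign, because $m$ is convex near $\omega_*$. The estimate then holds down to the Painlev\'e scale, and it is strong enough to select one solution of the limiting equation. From there on, the energy controls the remainder in terms of the frequency, and a Riccati inequality forces the solution away from $\F$.

To state the result, let $L_-=-\Delta+\omega-Q_\omega^{q-1}+Q_\omega^{p-1}$. At $\omega=\omega_*$ the equation $L_-\varphi=\d_\omega Q_\omega$ is solvable, and $b=\int\varphi\,\d_\omega Q_\omega$ is positive. With $d_*=d_{\omega_*}$, we define a frequency scale $\ell$ and a time scale $\tau$ by
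\begin{equation}\label{eq:scales}
b\ell\tau^{-2}=a\ell^n=\eps d_*\tau.
\end{equation}
Thus $\ell$ is a constant multiple of $\eps^{2/(3n-1)}$, and $\tau$ is a constant multiple of $\ell^{-(n-1)/2}$. Let $Y$ be the solution of
\begin{equation}\label{eq:P}
Y''=-s-Y^n
\end{equation}
which follows $(-s)^{1/n}$ without oscillation as $s\to-\infty$, in the sense of Proposition \ref{prop:ode}. It tends to $-\infty$ at a finite point $s_n$. Finally, with distances taken in $H^1$, the \emph{lifetime} of the soliton is
\[
T_\rho=\inf\{t\ge0:\ \dist(\psi(t),\F)\ge\rho\}.
\]

\begin{theorem}\label{thm:nls}
Let $\omega_*$ and $\omega_0$ be as above. There exist $\rho_*,K,C>0$ with the following property. Fix $\rho\in(0,\rho_*]$. If $\eps$ and $\delta=\dist(\psi_0,\O_{\omega_0})$ are small enough, then $T_\rho$ is finite, the solution exists on $[0,T_\rho]$, and the following hold.
\begin{itemize}
\item[(i)] As long as $h(t)=\ob(t)-\omega_*\ge K(\delta^{2/(n+1)}+\ell)$,
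\[
\dist(\psi(t),\O_{\ob(t)})\le Ch^{-\frac{n-1}{2}}\big(\delta+\eps h^{1-n}\big).
\]
\item[(ii)] $|T_\rho-t_*|\le C\big(\eps^{-1}\delta^{2n/(n+1)}+\tau\big)$.
\item[(iii)] If $\eps\to0$ and $\delta=o(\eps^{(n+1)/(3n-1)})$, then
\[
\dist\big(\psi(t_*+\tau s),\O_{\omega_*+\ell Y(s)}\big)=o(\ell)
\]
locally uniformly for $s\in(-\infty,s_n)$, and
\[
T_\rho=t_*+(s_n+o(1))\tau.
\]
\end{itemize}
In case \textup{(b)} the fold is unique, $n=2$, and every $\omega_0\in(\omega_*,\omega_{\max})$ is admissible.
\end{theorem}

When $n=2$, the function $Y$ is a rescaling of the real tritronqu\'ee solution of Painlev\'e I, and $s_2=3.41\ldots$ For $\delta=o(\eps^{3/5})$ we then obtain
\[
T_\rho=t_*+s_2\Big(\frac{b^2}{ad_*}\Big)^{1/5}\eps^{-1/5}+o(\eps^{-1/5}),
\]
whatever the threshold $\rho$. Part (ii) applies to a neighborhood of the ground state that does not depend on $\eps$.

Two questions are not settled here. First, in case (a) it is conjectured that $m'$ has exactly one zero \cite{KOPV,LR}, and one expects $n=2$. We prove neither statement, and this is why the theorem covers every $n$. Second, we show that the solution leaves $\F$, but not that it subsequently disperses.

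Theorem \ref{thm:nls} is a special case of an abstract result, which also covers conservative equations with a slowly varying parameter. In the next example the fold is always nondegenerate, and we can follow the solution until it blows up. Let $\Omega$ be a smooth bounded domain in $\R$ or $\R^2$, and consider
\begin{equation}\label{eq:wave}
\d_{tt}w-\Delta w=\eps t\,e^w\ \text{ in }\Omega,\qquad w=0\ \text{ on }\d\Omega.
\end{equation}
Let $\lambda_*$ be the largest $\lambda$ for which the Dirichlet problem $-\Delta w=\lambda e^w$ is solvable, and let $w_*$ be the corresponding solution. Let $\phi>0$ be the $L^2$-normalized first eigenfunction of $-\Delta-\lambda_*e^{w_*}$, and set
\[
c_1=\int_\Omega e^{w_*}\phi,\qquad c_2=\frac{\lambda_*}{2}\int_\Omega e^{w_*}\phi^3.
\]

\begin{theorem}\label{thm:wave}
Suppose that $\|(w,\d_tw)(0)\|_{H^1_0\times L^2}=o(\eps^{3/5})$ as $\eps\to0$. Then the maximal existence time of the solution of \eqref{eq:wave} in $H_0^1\times L^2$ satisfies
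\[
T_{\max}=\frac{\lambda_*}{\eps}+\frac{s_2+o(1)}{(c_1c_2\eps)^{1/5}}.
\]
\end{theorem}

Let us mention the closest rigorous results. Stable ground states under small perturbations of the equation were studied by Weinstein \cite{We}. Nonlinear adiabatic theorems were proved by Gang and Grech \cite{GG} for small mass, and by Bachmann and Schraven \cite{BS} for the repulsive Gross--Pitaevskii equation. The proof in \cite{BS} also uses a corrected energy. These theorems concern branches which stay nondegenerate. Without damping, the instability of the soliton at a fold is due to Comech and Pelinovsky \cite{CP}, with abstract versions by Ohta \cite{Oh} and Maeda \cite{Ma}. Cuccagna and Maeda \cite{CM} justified an autonomous Newton equation for the frequency near a nondegenerate fold, for radial solutions and under further spectral assumptions. Our reduced system is a forced version of that equation.

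The paper is organized as follows. Section \ref{sec:prel} contains the abstract setting and the modulation estimates. In Section \ref{sec:branch} we follow the solution along the stable branch. In Section \ref{sec:fold} we describe the passage through the fold and prove the abstract theorem. Theorems \ref{thm:nls} and \ref{thm:wave} are deduced in Section \ref{sec:app}, and equation \eqref{eq:P} is studied in the Appendix.

\section{Preliminaries}\label{sec:prel}

Constants $c,C>0$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, do not depend on $\eps$, $\delta$, $\rho$ or $t$. A dot denotes a time derivative.

\subsection{The abstract setting}

Let $X\subset H$ be complexifications of real Hilbert spaces $X_\R\subset H_\R$, with dense and continuous embedding. We write $\|\cdot\|$ for the norm of $X$. The real part of the scalar product of $H$, and its extension to $X^*\times X$, are denoted by $(\cdot,\cdot)$. Notice that $(f_1,\ii f_2)=0$ when $f_1,f_2$ are real.

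Let $B$ be a real orthogonal projection in $H$. Let $U(y)$, $y\in\R^N$, $N\ge0$, be a strongly continuous group of real operators commuting with $B$, whose generators $\d_j$ are bounded from $X$ to $H$. We assume that the symmetries $e^{\ii\gamma B}U(y)$ are isometries of both $X$ and $H$. We consider
\begin{equation}\label{eq:abs}
\dot u=-\ii E'(u)-\eps D(u),
\end{equation}
and we set
\[
M(u)=\tfrac12(Bu,u),\qquad S_\omega=E+\omega M,\qquad d(u)=(D(u),Bu).
\]
Let $\omega\mapsto Q_\omega\in X_\R$ be a smooth curve on $I=[\omega_-,\omega_+]$. As before, $\O_\omega$ is the orbit of $Q_\omega$ and $m(\omega)=M(Q_\omega)$. We write $\U_r$ for the $r$-neighborhood of $\bigcup_{\omega\in I}\O_\omega$. Our hypotheses are the following, for some $\rho_0>0$.

\begin{itemize}
\item[(H1)] On $\U_{\rho_0}$, the functional $E$ is $C^3$ and $d$ is $C^2$, with bounded derivatives, and $D$ is Lipschitz with values in $X^*$. Under the symmetries and complex conjugation, $E$ is invariant and $D$ is equivariant.

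\item[(H2)] $S_\omega'(Q_\omega)=0$ and $d_\omega:=d(Q_\omega)>0$. Moreover, $D_\omega:=D(Q_\omega)$ and $\d_jQ_\omega$ are $C^1$ curves in $X_\R$.

\item[(H3)] Write $S_\omega''(Q_\omega)\eta=L_+\operatorname{Re}\eta+\ii L_-\operatorname{Im}\eta$. Each of $L_\pm:X_\R\to X_\R^*$ is the sum of a coercive and a compact operator. The operator $L_-$ is nonnegative, with kernel $\R BQ_\omega$. The operator $L_+$ has Morse index one, and the $\d_jQ_\omega$ form a basis of its kernel.

\item[(H4)] There are points $\omega_-<\omega_*<\omega_0<\omega_+$ such that \eqref{eq:fold} holds and $m'>0$ on $(\omega_*,\omega_+]$. At $\omega=\omega_*$, a solution $\varphi\in X_\R$ of $L_-\varphi=\d_\omega Q_\omega$ satisfies $(\varphi,\d_jQ_\omega)=0$ for all $j$.

\item[(H5)] For $0<\eps\le1$, each datum in $\U_{\rho_0/2}$ gives a solution $u\in C([0,T),\U_{\rho_0})\cap C^1([0,T),X^*)$ which is global or leaves $\U_{\rho_0/2}$. Its energy is locally absolutely continuous, and $\frac{d}{dt}E(u)=-\eps\Gamma(u)$ a.e. Here $\Gamma$ has values in $(-\infty,\infty]$, is invariant under the symmetries, and satisfies
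\begin{equation}\label{eq:Gamma}
(\Gamma+\omega d)(Q_\omega+\eta)\ge(L_+D_\omega,\eta)-C\|\eta\|^2\qquad\text{for }\omega\in I,\ \|\eta\|<\rho_0.
\end{equation}
\end{itemize}

The vector $\varphi$ in (H4) exists by the Fredholm alternative, since $(\d_\omega Q_\omega,BQ_\omega)=m'(\omega)$ vanishes at $\omega_*$. The number $b=(L_-\varphi,\varphi)$ is positive, since $\d_\omega Q_\omega\neq0$ by \eqref{eq:dQ} below. Formally $\Gamma+\omega d=(S_\omega',D)$, so \eqref{eq:Gamma} is a one-sided Taylor estimate. This weak form allows an energy-critical damping. By the invariance of $E$, solutions also satisfy
\begin{equation}\label{eq:mass}
\frac{d}{dt}M(u)=-\eps d(u).
\end{equation}
Finally, let $\F\supset\bigcup_{\omega\in I}\O_\omega$ be any set, invariant under the symmetries, whose elements in $\U_{\rho_0}$ are critical points of $S_{\omega'}$ for some $\omega'\in\R$.

\begin{theorem}\label{thm:abs}
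Assume \textup{(H1)--(H5)}, and define $\ob$, $t_*$, $\ell$, $\tau$ and $T_\rho$ as in the Introduction. Then Theorem \ref{thm:nls}, apart from its last sentence, holds for the solution $u$ of \eqref{eq:abs}, with distances taken in $X$.
\end{theorem}

\subsection{The linearized operator}

We record some standard consequences of (H3); compare \cite{GSS}. The negative spectrum of $L_+$ in $H_\R$ consists of a simple eigenvalue $-\lambda_\omega$. By the implicit function theorem, its normalized eigenvector $\chi_\omega$ is a $C^1$ curve in $X_\R$. Uniformly in $\omega\in I$,
\begin{equation}\label{eq:coer}
(S_\omega''(Q_\omega)\eta,\eta)\gtrsim\|\eta\|^2
\end{equation}
whenever
\begin{equation}\label{eq:orth}
(\eta,\chi_\omega)=(\eta,\ii BQ_\omega)=(\eta,\d_jQ_\omega)=0,\qquad 1\le j\le N.
\end{equation}
Differentiating $S_\omega'(Q_\omega)=0$ gives
\begin{equation}\label{eq:dQ}
L_+\d_\omega Q_\omega=-BQ_\omega,
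\end{equation}
and $BQ_\omega\ne0$ because $d_\omega>0$. We claim that, for $\omega\ge\omega_*$,
\begin{equation}\label{eq:transv}
(BQ_\omega,\chi_\omega)=\lambda_\omega(\d_\omega Q_\omega,\chi_\omega)\ne0.
\end{equation}
Otherwise $\d_\omega Q_\omega$ would be orthogonal to $\chi_\omega$ without being in $\ker L_+$. This would give $-m'(\omega)=(L_+\d_\omega Q_\omega,\d_\omega Q_\omega)>0$, a contradiction. Moving $\omega_-$ closer to $\omega_*$, we may assume \eqref{eq:transv} on all of $I$.

The operator $L_++\sum_j(\cdot,\d_jQ_\omega)\d_jQ_\omega$ is invertible and $C^1$ in $\omega$. Hence, if $f_\omega$ is a $C^1$ curve in $X_\R^*$ which annihilates the $\d_jQ_\omega$, the equation $L_+W_\omega=f_\omega$ has a $C^1$ curve of solutions.

\subsection{Modulation}

We write
\begin{equation}\label{eq:dec}
u(t)=e^{\ii\gamma(t)B}U(y(t))v(t),\qquad v=Q_{\omega(t)}+\eta(t),
\end{equation}
where $\eta$ satisfies \eqref{eq:orth}. At $\eta=0$, the Jacobian of these conditions with respect to $(\omega,\gamma,y)$ is block triangular, and it is invertible by \eqref{eq:transv}. The implicit function theorem therefore provides $C^1$ parameters with
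\[
|\omega(0)-\omega_0|+\|\eta(0)\|\lesssim\delta.
\]
By (H5), the solution and the decomposition can be continued as long as $\omega$ stays inside $I$ and $\|\eta\|\le\rho_1$, for a small fixed $\rho_1>0$. All the computations below take place in this regime, and we abbreviate $E=E(u(t))$, $M=M(u(t))$.

For $\rho_1$ small we have $d(v)\approx1$. Set $e(\omega)=S_\omega(Q_\omega)$, so that $e'=m$. By \eqref{eq:coer},
\begin{equation}\label{eq:exp}
E+\omega M-e(\omega)\approx\|\eta\|^2,\qquad
M-m(\omega)=(BQ_\omega,\eta)+O(\|\eta\|^2).
\end{equation}
Moreover, \eqref{eq:Gamma} reads
\begin{equation}\label{eq:dE}
\dot E\le\eps\omega d(v)-\eps(L_+D_\omega,\eta)+C\eps\|\eta\|^2.
\end{equation}
With $\sigma=\dot\gamma-\omega$, the equation for $v$ is
\begin{equation}\label{eq:v}
\dot v=-\ii S_\omega'(v)-\ii\sigma Bv-\sum_j\dot y_j\d_jv-\eps D(v).
\end{equation}
Differentiating \eqref{eq:orth} and inverting the same Jacobian, we find
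\begin{equation}\label{eq:mod}
|\dot\omega|+|\sigma|+|\dot y|\lesssim\|\eta\|+\eps.
\end{equation}

The next identity will produce both the correctors and the reduced equation.

\begin{lem}\label{lem:id}
If $Z(t)$ is a $C^1$ curve in $X_\R$, then
\[
\frac{d}{dt}(\eta,\ii Z)=-(L_+Z,\eta)-\sigma(BQ_\omega,Z)
+O\big((\|\eta\|+\eps)\|\eta\|\|Z\|+\|\eta\|\|\dot Z\|\big).
\]
\end{lem}

\begin{proof}
Since $Q_\omega$ is real, $(\eta,\ii Z)=(v,\ii Z)$ and $(v,\ii\dot Z)=(\eta,\ii\dot Z)$. We pair \eqref{eq:v} with $\ii Z$ and use $S_\omega'(v)=S_\omega''(Q_\omega)\eta+O(\|\eta\|^2)$ in $X^*$. The real vectors $\d_jQ_\omega$ and $D_\omega$ do not contribute. The remaining terms are bounded by means of \eqref{eq:mod} and (H1).
\end{proof}

\begin{lem}\label{lem:dist}
If $\rho_1$ is small enough, then $c\|\eta\|\le\dist(u,\F)\le\|\eta\|$.
\end{lem}

\begin{proof}
The upper bound is clear. Let $\Phi\in\F$ satisfy $r:=\|v-\Phi\|\le\|\eta\|$ and $S'_{\omega'}(\Phi)=0$. Then
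\[
(\omega-\omega')B\Phi=S_\omega'(\Phi)=S_\omega''(Q_\omega)\eta+O(r+\|\eta\|^2)\quad\text{in }X^*.
\]
Pairing with $\chi_\omega$ and using \eqref{eq:orth} and \eqref{eq:transv}, we get $|\omega-\omega'|\lesssim r+\|\eta\|^2$. Pairing with $\eta$ and using \eqref{eq:coer}, we then get $\|\eta\|\lesssim r+\|\eta\|^2$. Hence $\|\eta\|\lesssim r$.
\end{proof}

\section{Lyapunov control along the stable branch}\label{sec:branch}

Two frequencies are in play: the parameter $\omega$ of \eqref{eq:dec}, and the frequency $\ob$ defined by $m(\ob)=M$. We set
\[
h=\ob-\omega_*,\qquad\alpha=\omega-\ob,\qquad\beta=m'(\ob),\qquad\Lambda_0=\delta^{\frac2{n+1}}+\ell.
\]
By (H4) and \eqref{eq:mass},
\begin{equation}\label{eq:hdot}
\beta\approx h^{n-1},\qquad-\dot h=\eps d(v)/\beta\approx\eps/\beta.
\end{equation}
Notice that $|\ob(0)-\omega_0|+|\alpha(0)|\lesssim\delta$. Fix $c_0\in(0,\frac12]$ with $\omega_0+2c_0(\omega_0-\omega_*)<\omega_+$. In this section we work on the maximal time interval on which
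\begin{equation}\label{eq:boot}
h\ge K\Lambda_0,\qquad|\alpha|\le c_0h,\qquad\|\eta\|\le\rho_1.
\end{equation}
The constant $K\ge1$ will be chosen in Proposition \ref{prop:track}, and until then no other constant depends on it. Between $\ob$ and $\omega$ we have $m'\approx\beta$ and $|m''|\lesssim\beta/h$.

The energy relative to the ground state of equal mass is $\E=E+\ob M-e(\ob)$. By \eqref{eq:exp},
\begin{equation}\label{eq:Ecoer}
\E=\big(E+\omega M-e(\omega)\big)+\int_{\ob}^{\omega}\big(m(\omega')-m(\ob)\big)\,d\omega'\approx\|\eta\|^2+\beta\alpha^2.
\end{equation}
Since $e'(\ob)=M$, it follows from \eqref{eq:mass} and \eqref{eq:dE} that
\begin{equation}\label{eq:Edot}
\dot\E\le\eps d_{\ob}\,\alpha-\eps(L_+D_\omega,\eta)+C\eps(\alpha^2+\|\eta\|^2).
\end{equation}
The first two terms are linear in the perturbation and have to be removed. We define
\[
R=m(\omega)-m(\ob)-\beta\alpha,\qquad
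\mathcal R=|\dot h|\big(h^{-1/2}\E+\eps h^{-n}\sqrt\E\big).
\]
Terms of size $\mathcal R$ are admissible errors. For instance, $\eps(\alpha^2+\|\eta\|^2)\lesssim\eps\E/\beta\lesssim\mathcal R$.

\begin{lem}\label{lem:corr}
Let $W_\omega$ be a $C^1$ curve in $X_\R$, and set
\[
\nu(\omega)=(BQ_\omega,W_\omega),\qquad\kappa=\nu(\ob)/\beta,\qquad
J_W=\big(\eta,\ii(W_\omega-\kappa\d_\omega Q_\omega)\big).
\]
Then $|J_W|\lesssim h^{1-n}\sqrt\E$ and
\begin{equation}\label{eq:J}
\eps\dot J_W=\eps\nu(\ob)\alpha-\eps(L_+W_\omega,\eta)+\eps\kappa R+O(\mathcal R).
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:id} with $Z=W_\omega-\kappa\d_\omega Q_\omega$. Since $|\kappa|\lesssim1/\beta$ and $|\dot\kappa|\lesssim|\dot h|/(\beta h)$, we have
\[
\|Z\|\lesssim\frac1\beta,\qquad\|\dot Z\|\lesssim\frac{\|\eta\|+\eps}{\beta}+\frac{|\dot h|}{\beta h}.
\]
This gives the bound on $J_W$. By the choice of $\kappa$,
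\[
(BQ_\omega,Z)=\nu(\omega)-\nu(\ob)-\kappa\big(m'(\omega)-m'(\ob)\big)=O(|\alpha|/h).
\]
By \eqref{eq:exp} we have $(BQ_\omega,\eta)=-\beta\alpha-R+O(\|\eta\|^2)$. Hence \eqref{eq:dQ} gives
\[
-(L_+Z,\eta)=-(L_+W_\omega,\eta)+\nu(\ob)\alpha+\kappa R+O(\|\eta\|^2/\beta).
\]
The error in \eqref{eq:J} is therefore bounded by a constant times
\[
\eps(\|\eta\|+\eps)\Big(\frac{\|\eta\|}{\beta}+\frac{|\alpha|}{h}\Big)+\frac{\eps|\dot h|\|\eta\|}{\beta h}.
\]
As $n\ge2$, we have $\sqrt\beta/h\lesssim h^{-1/2}$, and so $\|\eta\|/\beta+|\alpha|/h\lesssim h^{-1/2}\sqrt\E/\beta$. By \eqref{eq:hdot}, the error is $O(\mathcal R)$.
\end{proof}

\begin{prop}\label{prop:track}
There is $K\ge1$ such that, for $\Lambda_0$ small, \eqref{eq:boot} holds up to a finite time $t_0$ with $h(t_0)=K\Lambda_0$. On $[0,t_0]$,
\begin{equation}\label{eq:track}
\|\eta\|+h^{\frac{n-1}2}|\alpha|\lesssim\delta+\eps h^{1-n}\lesssim\Lambda_0^{\frac{n+1}2}.
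\end{equation}
\end{prop}

\begin{proof}
We take $W_\omega=D_\omega$, so that $\nu(\omega)=d_\omega$ and $\kappa>0$. Subtracting \eqref{eq:J} from \eqref{eq:Edot}, we obtain
\[
\frac{d}{dt}(\E-\eps J_D)\le-\eps\kappa R+C\mathcal R.
\]
In absolute value, $\eps\kappa R$ can be as large as $|\dot h|\E/h$, which is not admissible. However, $R=\frac12m''(\omega')\alpha^2$ for some $\omega'$ between $\ob$ and $\omega$. By \eqref{eq:fold}, $R\ge0$ when $h$ is below a fixed constant. For larger $h$ we have $\kappa\lesssim1$. In both cases $-\eps\kappa R\le C\eps\alpha^2\lesssim\mathcal R$.

Our Lyapunov functional is
\[
\mathcal L=\E-\eps J_D+C_1\eps^2h^{2-2n}.
\]
For $C_1$ large, $\mathcal L\approx\E+\eps^2h^{2-2n}$. The derivative of the last term is $O(|\dot h|\eps h^{-n}\sqrt{\mathcal L})$, and therefore
\[
\frac{d}{dt}\sqrt{\mathcal L}\le C|\dot h|\big(h^{-1/2}\sqrt{\mathcal L}+\eps h^{-n}\big).
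\]
Now $h$ is decreasing, $h^{-1/2}$ is integrable at zero, and $\mathcal L(0)\lesssim\delta^2+\eps^2$. Gronwall's lemma gives $\sqrt{\mathcal L}\lesssim\delta+\eps h^{1-n}$. Since $\eps\approx\ell^{(3n-1)/2}$, this proves \eqref{eq:track} as long as \eqref{eq:boot} holds.

In particular $|\alpha|/h\lesssim K^{-(n+1)/2}$. For $K$ large and $\Lambda_0$ small, the last two inequalities in \eqref{eq:boot} are thus strict. Since $\dot h\le-c\eps$, the interval ends at a finite time, when $h=K\Lambda_0$.
\end{proof}

From now on $K$ is fixed. To locate $t_0$ precisely, we must show that the oscillations of the solution have little cumulative effect on the loss of mass. This requires a second corrector.

\begin{prop}\label{prop:clock}
Let $\Theta(t)=\int_{\omega_*}^{\ob(t)}m'(\omega)d_\omega^{-1}\,d\omega$. On $[0,t_0]$,
\begin{equation}\label{eq:clock}
|\Theta(t)-\eps(t_*-t)|\lesssim\Lambda_0^{n+1}|\log\Lambda_0|.
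\end{equation}
\end{prop}

\begin{proof}
By (H1), $d'(Q_\omega)$ is real and annihilates the $\d_jQ_\omega$. Let $W_\omega$ be a $C^1$ solution of $L_+W_\omega=d'(Q_\omega)/d_\omega$. By \eqref{eq:dQ}, the corresponding function is $\nu(\omega)=-\d_\omega d_\omega/d_\omega$. Consequently
\[
\frac{d(v)}{d_{\ob}}-1=(L_+W_\omega,\eta)-\nu(\ob)\alpha+O(\alpha^2+\|\eta\|^2).
\]
We also have $\dot\Theta=-\eps d(v)/d_{\ob}$ and $|\kappa R|\lesssim\alpha^2/h$. Lemma \ref{lem:corr} and \eqref{eq:track} give
\[
\Big|\frac{d}{dt}(\Theta+\eps t-\eps J_W)\Big|\lesssim\frac{|\dot h|}{h}\E+\mathcal R
\lesssim\frac{|\dot h|}{h}\big(\delta^2+\eps^2h^{2-2n}\big)\lesssim\frac{|\dot h|}{h}\Lambda_0^{n+1}.
\]
Moreover $\eps|J_W|\lesssim\Lambda_0^{n+1}$ and $\Theta(0)=\eps t_*$. We conclude by integrating in time.
\end{proof}

\section{The passage through the fold}\label{sec:fold}

After time $t_0$ the frequency $\ob$ is no longer useful. We describe the solution by
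\[
\zeta=\omega-\omega_*,\qquad\mu=M-m_*,\qquad
\xi=\frac1b(v-Q_{\omega_*},\varphi),\qquad P=(\eta,\ii\d_\omega Q_\omega).
\]
Here $\xi$ plays the role of a position and $P$ that of a momentum. Functionals like $P$ are classical in instability proofs \cite{GSS,Oh,Ma}. Clearly
\begin{equation}\label{eq:xi}
\xi=\zeta+O(\zeta^2+\|\eta\|),\qquad|P|\lesssim\|\eta\|.
\end{equation}

\begin{lem}\label{lem:red}
Whenever the decomposition \eqref{eq:dec} holds, we have
\begin{equation}\label{eq:red}
\begin{aligned}
b\dot\xi&=P+O\big((|\zeta|+\|\eta\|)\|\eta\|+\eps\big),\\
\dot P&=\mu-a\zeta^n+O\big(|\zeta|^{n+1}+(\|\eta\|+\eps)(\|\eta\|+|\zeta|^{n-1})\big),\\
\dot\mu&=-\eps d_*+O\big(\eps(|\zeta|+\|\eta\|)\big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We pair \eqref{eq:v} with $\varphi$. The first term gives
\[
(S_\omega'(v),\ii\varphi)=(\eta,\ii L_-\varphi)+O(\|\eta\|^2)=P+O(|\zeta|\|\eta\|+\|\eta\|^2),
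\]
because $L_-\varphi=\d_\omega Q_\omega+O(|\zeta|)$ in $X^*$. Next, $(\ii Bv,\varphi)=O(\|\eta\|)$, and $(\d_jv,\varphi)=O(|\zeta|+\|\eta\|)$ by (H4). Together with \eqref{eq:mod}, this proves the first equation.

Lemma \ref{lem:id} with $Z=\d_\omega Q_\omega$, combined with \eqref{eq:dQ} and \eqref{eq:exp}, gives
\[
\dot P=M-m(\omega)-\sigma m'(\omega)+O\big((\|\eta\|+\eps)\|\eta\|\big).
\]
This implies the second equation. The third one is \eqref{eq:mass}.
\end{proof}

To close the system we need a bound on $\eta$. For $t\ge t_0$ we put
\[
\Lambda(t)=\big(\Lambda_0^n+\eps(t-t_0)\big)^{1/n}.
\]
Let $0<\rho_3<\rho_2<\rho_1$ be small constants, where $\rho_2$ is chosen first. For $\Lambda_0$ small, let $t_2>t_0$ be the first time at which
\begin{equation}\label{eq:t2}
\Lambda=\rho_2,\qquad\text{or}\qquad|\zeta|=\rho_2,\qquad\text{or}\qquad\|\eta\|=\rho_3.
\end{equation}
The solution and its decomposition exist on $[0,t_2]$.

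\begin{lem}\label{lem:apriori}
If $\rho_2$ is small enough, then on $[t_0,t_2]$
\begin{gather}
\|\eta\|\lesssim(\Lambda+|\zeta|)^{\frac{n+1}2},\label{eq:eta}\\
-\dot P\ge c\big(\Lambda^n+\zeta^n+|P|^{\frac{2n}{n+1}}\big)-C\Lambda_0^n,\label{eq:ric}
\end{gather}
with constants independent of $\rho_2$ and $\rho_3$.
\end{lem}

\begin{proof}
Since $\mu(t_0)\approx\Lambda_0^n$ and $-\dot\mu\approx\eps$, we have
\begin{equation}\label{eq:mu}
|\mu|\lesssim\Lambda^n,\qquad\mu\le C\Lambda_0^n-c\Lambda^n.
\end{equation}
Consider the energy relative to the fold,
\[
\E_*=E+\omega_*M-e(\omega_*)=\big(E+\omega M-e(\omega)\big)+\int_{\omega_*}^{\omega}(m(\omega')-m_*)\,d\omega'-\zeta\mu.
\]
On the right, the first term is comparable to $\|\eta\|^2$. The integral has the sign of $\zeta$ and size comparable to $|\zeta|^{n+1}$. By \eqref{eq:track}, $|\E_*(t_0)|\lesssim\Lambda_0^{n+1}$.

Define $F>0$ by $F^{n+1}=\Lambda^{n+1}+\max(\E_*,0)$, and notice that $F\lesssim\rho_2^{2/(n+1)}$. If $\zeta>0$, the identity above gives $\zeta^{n+1}\lesssim F^{n+1}+\zeta F^n$. Thus, for either sign of $\zeta$,
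\begin{equation}\label{eq:F}
\zeta\le CF,\qquad\|\eta\|\lesssim(F+|\zeta|)^{\frac{n+1}2}.
\end{equation}
The exponent $(n+1)/2$ is larger than one. For $\rho_2$ small, \eqref{eq:mass}, \eqref{eq:dE} and \eqref{eq:F} therefore yield
\[
\dot\E_*\le\eps\zeta d(v)+C\eps\|\eta\|\le\eps d(v)(\zeta+|\zeta|+F)\le C\eps F.
\]
It follows that $\frac{d}{dt}F^n\le C\eps$, so $F\lesssim\Lambda$. This proves \eqref{eq:eta}.

Since $\eps\lesssim\Lambda^{(n+1)/2}$ and $n\ge2$, the error in the equation for $\dot P$ is $O((\Lambda+|\zeta|)^{n+1/2})$. Using \eqref{eq:mu} and the fact that $n$ is even, we obtain for $\rho_2$ small
\[
-\dot P\ge c(\Lambda+|\zeta|)^n-C\Lambda_0^n.
\]
This gives \eqref{eq:ric}, because $|P|^{2n/(n+1)}\lesssim(\Lambda+|\zeta|)^n$ by \eqref{eq:xi} and \eqref{eq:eta}.
\end{proof}

We now fix $\rho_2$. The next statement shows that the solution really leaves $\F$, rather than sliding along its unstable part.

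\begin{prop}\label{prop:exit}
There is $\rho_3>0$ such that, for $\Lambda_0$ small,
\[
t_2-t_0\lesssim\Lambda_0^n/\eps,\qquad\|\eta(t_2)\|=\rho_3.
\]
\end{prop}

\begin{proof}
Once $t-t_0$ exceeds a large multiple of $\Lambda_0^n/\eps$, inequality \eqref{eq:ric} gives $-\dot P\ge c(\Lambda_0^n+|P|^{2n/(n+1)})$. Since $2n/(n+1)>1$, this can last at most for a time
\[
\int_\R\frac{dP}{c(\Lambda_0^n+|P|^{2n/(n+1)})}\lesssim\Lambda_0^{-\frac{n-1}2}\lesssim\frac{\Lambda_0^n}{\eps}.
\]
This proves the first claim. It also gives $\Lambda(t_2)\lesssim\Lambda_0$, which excludes the first alternative in \eqref{eq:t2}.

Suppose that $|\zeta(t_2)|=\rho_2$. By \eqref{eq:mod}, $|\dot\zeta|\lesssim\rho_3+\eps$. If $\rho_3$ and $\Lambda_0$ are small, it follows that $t_2-1\ge t_0$ and that $|\zeta|\ge\rho_2/2$ on $[t_2-1,t_2]$. By \eqref{eq:ric}, $P$ decreases by at least $c\rho_2^n$ on this interval. For $\rho_3$ small, this contradicts $|P|\lesssim\rho_3$.
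\end{proof}

It remains to identify the limiting dynamics. In the time variable $s=(t-t_*)/\tau$, we set
\[
f_\eps(s)=\frac{\xi}{\ell},\qquad p_\eps(s)=\frac{\tau P}{b\ell}=\frac{P}{\sqrt{ab}\,\ell^{(n+1)/2}}.
\]

\begin{prop}\label{prop:conv}
Let $\eps\to0$ and $\delta=o(\ell^{(n+1)/2})$. Then every compact interval of $(-\infty,s_n)$ eventually corresponds to times in $[0,t_2)$. Uniformly on such an interval,
\[
\zeta/\ell\to Y,\qquad p_\eps\to Y',\qquad\|\eta\|=o(\ell).
\]
\end{prop}

\begin{proof}
We have $\Lambda_0/\ell\to1$. By \eqref{eq:fold} and \eqref{eq:scales},
\[
\Theta=\frac{a}{d_*}h^n(1+O(h)),\qquad\eps(t_*-t)=-\frac{a}{d_*}\ell^ns.
\]
Hence \eqref{eq:clock} shows that $(t_0-t_*)/\tau\to-K^n$. Put $s_0=-K^n-1$ and $r(s)=(-s)^{1/n}$. The same estimate shows that, locally uniformly on $(-\infty,s_0]$,
\begin{equation}\label{eq:hlim}
h/\ell\to r,\qquad\mu/(a\ell^n)\to-s.
\end{equation}
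Dividing \eqref{eq:track} by $\ell^{(n+1)/2}$ and using \eqref{eq:xi}, we get on the same sets
\begin{equation}\label{eq:match}
|p_\eps|+r^{\frac{n-1}2}|f_\eps-r|\le Cr^{1-n}+o(1),
\end{equation}
where $C$ does not depend on the set.

Consider a bounded interval of $s$, containing $s_0$, on which
\begin{equation}\label{eq:window}
|\zeta|\le A\ell,\qquad\|\eta\|\le A'\ell^{\frac{n+1}2}
\end{equation}
for some fixed $A,A'$. There $\zeta/\ell=f_\eps+o(1)$. The third equation in \eqref{eq:red} propagates the second limit in \eqref{eq:hlim} to the whole interval. The errors in the first two equations are $o(\ell^{(n+1)/2})$ and $o(\ell^n)$, respectively. Thus, uniformly on the interval,
\begin{equation}\label{eq:limit}
f_\eps'=p_\eps+o(1),\qquad p_\eps'=-s-f_\eps^n+o(1).
\end{equation}

By \eqref{eq:track} and \eqref{eq:hlim}, condition \eqref{eq:window} holds on compact subsets of $(-\infty,s_0]$. By the Arzel\`a--Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $(f_\eps,p_\eps)$ converges there to $(f,f')$, where $f$ solves \eqref{eq:P}. Estimate \eqref{eq:match} and Proposition \ref{prop:ode} force $f=Y$. Hence the whole family converges.

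Now fix $s_1\in(s_0,s_n)$ and $A>\max_{[s_0,s_1]}|Y|$. As long as $s\le s_1$, $t\le t_2$ and $|\zeta|\le A\ell$, estimates \eqref{eq:track} and \eqref{eq:eta} give \eqref{eq:window}. Gronwall's lemma applied to \eqref{eq:limit} then gives $(f_\eps,p_\eps)=(Y,Y')+o(1)$. In particular $|\zeta|<A\ell$, and $t<t_2$ because $\|\eta\|<\rho_3$. By continuity, the convergence holds on all of $[s_0,s_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Part (i) follows from \eqref{eq:track}, since $\dist(u,\O_{\ob})\lesssim\|\eta\|+|\alpha|$.

Let $\rho_*=c\rho_3$, with $c$ as in Lemma \ref{lem:dist}, and fix $\rho\in(0,\rho_*]$. For $\Lambda_0$ small, that lemma, \eqref{eq:track} and Proposition \ref{prop:exit} give $t_0\le T_\rho\le t_2$. By \eqref{eq:clock}, $|t_*-t_0|\lesssim\Lambda_0^n/\eps$. Therefore
\[
|T_\rho-t_*|\lesssim\Lambda_0^n/\eps\lesssim\eps^{-1}\delta^{\frac{2n}{n+1}}+\tau,
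\]
which is (ii).

The first assertion of (iii) follows from Proposition \ref{prop:conv}. For the second one, take $s_1<s_n$ close to $s_n$ and set $t_1=t_*+\tau s_1$. Since $\eta\to0$ uniformly on $[0,t_1]$, we have $T_\rho>t_1$ for small $\eps$. Moreover,
\[
-P(t_1)=\sqrt{ab}\,\ell^{\frac{n+1}2}\big(|Y'(s_1)|+o(1)\big),
\]
and $Y'(s_1)\to-\infty$ as $s_1\uparrow s_n$. So, for $s_1$ close enough to $s_n$, the last term in \eqref{eq:ric} can be absorbed at $t_1$. Then $-P$ increases, and the inequality $-\dot P\ge\frac c2|P|^{2n/(n+1)}$ persists on $[t_1,t_2]$. Integrating it, we find
\[
t_2-t_1\lesssim|P(t_1)|^{-\frac{n-1}{n+1}}\lesssim\tau|Y'(s_1)|^{-\frac{n-1}{n+1}},
\]
with constants independent of $s_1$. We conclude by letting $\eps\to0$ and then $s_1\uparrow s_n$.
\end{proof}

\section{Damped solitons and slowly loaded waves}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:nls}]
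We take $X=H^1(\R^N)$, $H=L^2(\R^N)$, $B=\mathrm{Id}$ and $D(\psi)=g(|\psi|^2)\psi$, and we let $U$ be the translation group. Hypothesis (H1) follows from the Sobolev embedding.

\emph{Ground states in case} (a). We use the following facts from \cite[Theorems 2--4]{LR}; for $p=5$ see also \cite{KOPV}. For each $\omega\in(0,\omega_{\max})$ the equation $-\Delta Q+\omega Q=Q^q-Q^p$ has a unique positive decaying solution up to translations, and it is radial. The kernels of $L_-$ and $L_+$ are spanned by $Q_\omega$ and by the $\d_jQ_\omega$, respectively. Finally, $m\to+\infty$ at both ends of the interval.

The profile equation is polynomial, so the implicit function theorem shows that $Q_\omega$ is an analytic curve in $H^2$. Both $Q_\omega$ and $\nabla Q_\omega$ are bounded, locally uniformly in $\omega$. This gives (H2) and \eqref{eq:fold}, on a small compact neighborhood $I$ of $[\omega_*,\omega_0]$.

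The operators $L_\pm$ are compact perturbations of $-\Delta+\omega$, and $L_-\ge0$ because $Q_\omega>0$. By uniqueness, $Q_\omega$ is the solution constructed in \cite{BL}, which minimizes the Dirichlet integral under one constraint. Hence $L_+$ is nonnegative on a hyperplane. It has a negative eigenvalue, since $\d_jQ_\omega$ changes sign. This proves (H3). Since $\varphi$ is radial, (H4) holds too.

\emph{Ground states in case} (b). Here $\omega_{\max}=(2k+1)/(2k+2)^2$. With $z=\omega/\omega_{\max}$, a direct integration gives
\[
Q_\omega(x)^{2k}=\frac{2(k+1)\omega}{1+\sqrt{1-z}\,\cosh(2k\sqrt\omega\,x)}.
\]
Hypothesis (H2) is clear, (H3) follows from Sturm's oscillation theorem, and $\varphi$ is even. For the mass we obtain
\[
m=Cz^{\frac1k-\frac12}\int_\R(1+\cosh x)^{-\frac1k}\Big(1-\big(1-\sqrt{1-z}\big)\frac{\cosh x}{1+\cosh x}\Big)^{-\frac1k}dx.
\]
The Taylor series of $1-\sqrt{1-z}$ has positive coefficients. Hence $m=\sum_{j\ge0}a_jz^{j+1/k-1/2}$ with all $a_j>0$, and $m$ has a positive second derivative with respect to $\log z$. It diverges as $z\to0$, since $k>2$, and also as $z\to1$. So $m$ has exactly one critical point, which is a nondegenerate minimum. This proves (H4) and the last sentence of the theorem.

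\emph{The Cauchy problem.} For $N=1$, local well-posedness holds because $H^1$ is an algebra. For $N=3$ we use the contraction argument in Strichartz spaces of \cite{CW}, which does not require the coefficients of the nonlinearity to be real. It gives a unique local solution $\psi\in C_tH^1$ with $\psi\in L^{10}_{t,x}$ and $\nabla\psi\in L^{10/3}_{t,x}$. The time of existence is determined by $\|\psi_0\|_{H^1}$ and by the smallness of $\nabla e^{\ii t\Delta}\psi_0$ in $L_t^{10}L_x^{30/13}$. Since $\{Q_\omega\}_{\omega\in I}$ is compact, this time is uniform on $\U_{\rho_0}$ for $\rho_0$ small. Thus the solution continues while it stays in $\U_{\rho_0}$.

Each nonlinear term $\mathcal N$ in \eqref{eq:nls} satisfies $\mathcal N\in L^2_{t,x}$ and $|\nabla\mathcal N||\nabla\psi|\in L^1_{t,x}$, locally in time. For $N=3$ this follows from the bounds above and H\"older's inequality. We may therefore mollify in space, differentiate the energy and pass to the limit. We obtain $\dot E=-\eps\Gamma(\psi)$, where
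\[
\Gamma(\psi)=\int g(|\psi|^2)\big(|\nabla\psi|^2+|\psi|^{p+1}-|\psi|^{q+1}\big)+2g'(|\psi|^2)|\operatorname{Re}(\bar\psi\nabla\psi)|^2.
\]

\emph{Proof of \eqref{eq:Gamma}.} Write $(\Gamma+\omega d)(\psi)=\int G(\psi,\nabla\psi)$. The density $G$ is $C^2$, bounded from below, and a quadratic polynomial in $\nabla\psi$. Let $\tilde G$ be the difference between $G(Q_\omega+\eta,\nabla Q_\omega+\nabla\eta)$ and its Taylor polynomial of order one in $(\eta,\nabla\eta)$. Where $|\eta|\le1$, Taylor's formula gives $|\tilde G|\lesssim|\eta|^2+|\nabla\eta|^2$. Where $|\eta|>1$, the lower bound on $G$ gives
\[
\tilde G\ge-C(1+|\eta|+|\nabla\eta|)\ge-C(|\eta|^2+|\nabla\eta|^2).
\]
For $\psi\in Q_\omega+C_c^\infty$ we have $\int G=(S_\omega'(\psi),D(\psi))$. Hence the Taylor polynomial integrates to $(L_+D_\omega,\eta)$, first for $\eta\in C_c^\infty$ and then, by density, for $\eta\in H^1$. This proves (H5), and Theorem \ref{thm:abs} applies.
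\end{proof}

For the wave equation, we regard the load as the mass of an auxiliary oscillator.

\begin{proof}[Proof of Theorem \ref{thm:wave}]
We recall the following results of Crandall and Rabinowitz \cite{CR}. The problem $-\Delta w=\lambda e^w$ has a smooth branch of solutions $w_\lambda$, $0\le\lambda<\lambda_*$, starting at zero, on which $-\Delta-\lambda e^{w_\lambda}$ is positive definite. It converges to a smooth solution $w_*\ge0$, at which the first eigenvalue vanishes. Near $(\lambda_*,w_*)$ the solutions form a smooth curve, with parameter $A$, on which
\begin{equation}\label{eq:CR}
w=w_*+A\phi+O(A^2),\qquad\lambda=\lambda_*-\frac{c_2}{c_1}A^2+O(A^3).
\end{equation}
The last coefficient is found by testing the equation with $\phi$. The branch also extends to small negative $\lambda$.

\emph{Reformulation.} Let $\mathcal D=(-\Delta)^{1/4}$ with Dirichlet conditions. We take $H=L^2(\Omega)\times\C$, $X=\operatorname{dom}(\mathcal D)\times\C$ and $N=0$, and we let $B$ be the projection onto $\C$. We write $u=(\mathcal Dw+\ii\mathcal D^{-1}\d_tw,z)$ and set
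\[
\lambda(z)=\lambda_*+1-\frac{|z|^2}2,\qquad
E(u)=\int_\Omega\frac{|\nabla w|^2+|\d_tw|^2}2-\lambda(z)e^w,\qquad D(u)=\Big(0,\frac z{|z|^2}\Big).
\]
Then \eqref{eq:abs} becomes
\[
\d_{tt}w-\Delta w=\lambda(z)e^w,\qquad\dot z=-\ii z\int_\Omega e^w-\eps\frac z{|z|^2}.
\]
If $\lambda(z(0))=0$, then $\lambda(z(t))=\eps t$, and we recover \eqref{eq:wave}. By Trudinger's inequality, $w\mapsto e^w$ is smooth from $H_0^1$ to $L^2$, with derivatives bounded on bounded sets. This gives (H1) and local well-posedness. Moreover $d\equiv1$, and $\Gamma+\omega d=(S_\omega',D)$ is smooth away from $z=0$, so (H5) holds.

\emph{The branch.} The profiles are $Q_\omega=(\mathcal Dw,z)$, where $z>0$, $-\Delta w=\lambda(z)e^w$ and $\omega=-\int e^w$. On the stable branch $\d_\lambda w_\lambda>0$, by the maximum principle, so $d\omega/d\lambda<0$. Near the fold $\omega-\omega_*=-c_1A+O(A^2)$. Thus $\omega$ is a smooth parameter throughout, and $\lambda=0$ corresponds to $\omega_0=-|\Omega|$. Since $m=\lambda_*+1-\lambda$, hypotheses (H2) and (H4) hold with
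\[
n=2,\qquad a=c_2/c_1^3,\qquad t_*=\lambda_*/\eps.
\]
We have $L_-=\mathcal D^2\oplus0$. The quadratic form of $L_+$ at $(\mathcal D\tilde w,\tilde z)$ is
\[
\int_\Omega\big(|\nabla\tilde w|^2-\lambda e^w\tilde w^2\big)+2z\tilde z\int_\Omega e^w\tilde w.
\]
Both operators are compact perturbations of coercive ones. For $\omega\ge\omega_*$ this form is nonnegative on $\{\tilde z=0\}$ and takes negative values, so its Morse index is one. An element of its kernel satisfies
\[
(-\Delta-\lambda e^w)\tilde w=-z\tilde ze^w,\qquad\int_\Omega e^w\tilde w=0.
\]
Testing with $\tilde w$ shows that $\tilde w=0$, or that $\omega=\omega_*$ and $\tilde w\in\R\phi$. Since $c_1>0$, in either case $\tilde w=0$, and then $\tilde z=0$. By continuity, (H3) also holds slightly below $\omega_*$.

At the fold, $\d_\omega Q_\omega=(-\mathcal D\phi/c_1,0)$, so $b=c_1^{-2}$. By \eqref{eq:scales}, $\tau=(c_1c_2\eps)^{-1/5}$.

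\emph{The blow-up time.} Fix $s_1\in(0,s_2)$ and set $t_1=t_*+\tau s_1$. By Theorem \ref{thm:abs}, $T_{\max}>t_1$ for small $\eps$. Moreover, $A(t)=\int(w(t)-w_*)\phi$ satisfies
\[
A(t_*+\tau s)=-\ell Y(s)/c_1+o(\ell),\qquad0\le s\le s_1.
\]
We finish with Kaplan's eigenfunction argument. For $t\ge t_*$, writing $\tilde w=w-w_*$, we have
\[
\ddot A=\int_\Omega e^{w_*}\phi\big(\eps te^{\tilde w}-\lambda_*(1+\tilde w)\big)\ge\lambda_*\int_\Omega\phi\,(e^{\tilde w}-1-\tilde w).
\]
So $A$ is convex for $t\ge t_*$ and, by Jensen's inequality, $\ddot A\ge cA^2$ when $A\ge0$. If $s_1$ is close to $s_2$, then $A(t_1)>\max(A(t_*),0)$, and hence $\dot A(t_1)>0$. It follows that $\dot A^2\ge c(A^3-A(t_1)^3)$ for $t\ge t_1$. Therefore
\[
T_{\max}-t_1\lesssim A(t_1)^{-1/2}\lesssim\tau|Y(s_1)|^{-1/2}.
\]
Letting $\eps\to0$ and then $s_1\uparrow s_2$ completes the proof.
\end{proof}

\section{Appendix}

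\begin{prop}\label{prop:ode}
Let $n\ge2$ be even and $r(s)=(-s)^{1/n}$. Equation \eqref{eq:P} has exactly one real solution $Y$, defined near $-\infty$, such that
\begin{equation}\label{eq:asym}
|Y'|+r^{\frac{n-1}2}|Y-r|\to0\qquad\text{as }s\to-\infty.
\end{equation}
Its maximal interval is $(-\infty,s_n)$ with $s_n<\infty$, and $Y,Y'\to-\infty$ as $s\uparrow s_n$.
\end{prop}

\begin{proof}
Let $\varrho$ be a positive decreasing function, and let $f=\varrho+z$ solve \eqref{eq:P}. Set
\[
H=\frac{(z')^2}2+\int_0^z\big((\varrho+x)^n-\varrho^n\big)\,dx.
\]
For $|z|\le\varrho/2$ we have $H\approx(z')^2+\varrho^{n-1}z^2$. By the convexity of $x\mapsto x^n$,
\begin{equation}\label{eq:H}
\begin{aligned}
H'&=-(\varrho''+\varrho^n+s)z'+\varrho'\big((\varrho+z)^n-\varrho^n-n\varrho^{n-1}z\big)\\
&\le|\varrho''+\varrho^n+s|\,|z'|.
\end{aligned}
\end{equation}

For existence, take $\varrho=r+(n-1)n^{-3}r^{2-3n}$, which is decreasing near $-\infty$. Since $r'=-r^{1-n}/n$ and $r''=-(n-1)n^{-2}r^{1-2n}$, we have $\varrho''+\varrho^n+s=O(r^{2-5n})$. Let $f_j$ be the solution with the same Cauchy data as $\varrho$ at $s=-j$. By \eqref{eq:H} and a continuity argument, $\sqrt H\lesssim r^{2-4n}$ on $[-j,-S]$, where $S$ and the constant do not depend on $j$. A subsequence of $f_j$ converges to a solution $Y$ on $(-\infty,-S]$ with the same bound. It satisfies \eqref{eq:asym}. It is also decreasing near $-\infty$, since $r^{2-4n}=o(|r'|)$.

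For uniqueness, let $f$ be another solution satisfying \eqref{eq:asym}, and take $\varrho=Y$. Near $-\infty$, the function $H$ is nonnegative and nonincreasing, and it tends to zero as $s\to-\infty$. Hence $H\equiv0$ and $f=Y$.

If $Y$ were global, the inequality $Y''\le-s$ would give $Y,Y'<0$ for large $s$. Then $Y''\le-Y^n$ would force blow-up, a contradiction. Thus $s_n<\infty$. The function $Y+s^3/6$ is concave, so $Y$ has a limit in $[-\infty,\infty)$ at $s_n$. A finite limit would allow us to continue the solution. Hence $Y\to-\infty$, and by concavity $Y'\to-\infty$ as well.
\end{proof}

For $n=2$, the substitution $Y(s)=-6^{3/5}V(6^{-1/5}s)$ turns \eqref{eq:P} into the Painlev\'e I equation $V''=6V^2+x$. Its real tritronqu\'ee solution satisfies $V=-\sqrt{-x/6}+O(x^{-2})$ and $V'\to0$ as $x\to-\infty$, and its first real pole is at $x=2.384\ldots$; see \cite{JK,AT}. By uniqueness, this solution corresponds to $Y$. Hence $s_2=6^{1/5}\cdot2.384\ldots=3.41\ldots$

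\begin{thebibliography}{99}

\bibitem{AT} A. Adali and S. Tanveer, Rigorous analytical approximation of tritronqu\'ee solution to Painlev\'e-I and the first singularity, \emph{J. Differential Equations} 261 (2016); arXiv:1412.3782.

\bibitem{AS} P. Antonelli and B. Shakarov, Stability of cnoidal waves for the damped nonlinear Schr\"odinger equation, arXiv preprint (2022).

\bibitem{BS} S. Bachmann and S. Schraven, Nonlinear adiabatic theorem for the Gross--Pitaevskii equation, arXiv:2611.02231.

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations I, \emph{Arch. Rational Mech. Anal.} 82 (1983).

\bibitem{Ca} C. R. Cabrera et al., Quantum liquid droplets in a mixture of Bose--Einstein condensates, \emph{Science} 359 (2018).

\bibitem{CW} T. Cazenave and F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, \emph{Nonlinear Anal.} 14 (1990).

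\bibitem{CP} A. Comech and D. Pelinovsky, Purely nonlinear instability of standing waves with minimal energy, \emph{Comm. Pure Appl. Math.} 56 (2003).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, \emph{Arch. Rational Mech. Anal.} 58 (1975).

\bibitem{CM} S. Cuccagna and M. Maeda, Long time oscillation of solutions of nonlinear Schr\"odinger equations near minimal mass ground state, arXiv:1809.06584.

\bibitem{DG} G. Derks and E. van Groesen, Dissipation in Hamiltonian systems: decaying cnoidal waves, \emph{SIAM J. Math. Anal.} 27 (1996).

\bibitem{DH} D. C. Diminnie and R. Haberman, Slow passage through a saddle-center bifurcation, \emph{J. Nonlinear Sci.} 10 (2000).

\bibitem{GG} Z. Gang and P. Grech, Adiabatic theorem for the Gross--Pitaevskii equation, \emph{Comm. Partial Differential Equations} 42 (2017).

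\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, \emph{J. Funct. Anal.} 74 (1987).

\bibitem{Ha} R. Haberman, Slowly varying jump and transition phenomena associated with algebraic bifurcation problems, \emph{SIAM J. Appl. Math.} 37 (1979).

\bibitem{JK} N. Joshi and A. V. Kitaev, On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation, \emph{Stud. Appl. Math.} 107 (2001).

\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu and M. Vi\c{s}an, Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{KG} O. M. Kiselev and S. G. Glebov, An asymptotic solution slowly crossing the separatrix near a saddle-centre bifurcation point, \emph{Nonlinearity} 16 (2003).

\bibitem{LR} M. Lewin and S. Rota Nodari, The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications, \emph{Calc. Var. Partial Differential Equations} 59 (2020); arXiv:2006.02809.

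\bibitem{LGV} M. Liu, M. Gomez and D. Vella, Delayed bifurcation in elastic snap-through instabilities, \emph{J. Mech. Phys. Solids} 151 (2021); arXiv:2010.07850.

\bibitem{Ma} M. Maeda, Stability of bound states of Hamiltonian PDEs in the degenerate cases, \emph{J. Funct. Anal.} 263 (2012).

\bibitem{Oh} M. Ohta, Instability of bound states for abstract nonlinear Schr\"odinger equations, \emph{J. Funct. Anal.} 261 (2011).

\bibitem{Pe} D. S. Petrov, Quantum mechanical stabilization of a collapsing Bose--Bose mixture, \emph{Phys. Rev. Lett.} 115 (2015), 155302.

\bibitem{PLCD} Y. Pomeau, M. Le Berre, P.-H. Chavanis and B. Denet, Supernovae: an example of complexity in the physics of compressible fluids, \emph{Eur. Phys. J. E} 37 (2014), 26.

\bibitem{Se} G. Semeghini et al., Self-bound quantum droplets of atomic mixtures in free space, \emph{Phys. Rev. Lett.} 120 (2018), 235301.

\bibitem{We} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985).

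\end{thebibliography}

\end{document}
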